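\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Ball-packability of stacked $4$-polytopes]{Ball Packings and Stacked $4$-Polytopes:\\ A Counterexample and a Corrected Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chen states that the graph of a stacked $4$-polytope is $3$-ball packable if and only if no $3$-clique lies in six $4$-cliques. We show that the ``if'' part is false, by a counterexample with $17$ vertices. We then give a correct necessary and sufficient condition, with a short and self-contained proof. We deduce that Chen's statement does hold up to $16$ vertices, and whenever at most three $3$-cliques lie in five $4$-cliques. No finite list of forbidden induced subgraphs can repair it in general.
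\end{abstract}
\maketitle

\section{Introduction}
A graph is \emph{$3$-ball packable} if its vertices can be represented by $3$-dimensional balls with disjoint interiors, so that two balls are tangent exactly when their vertices are adjacent. A graph is \emph{stacked $4$-polytopal} if it is the $1$-skeleton of a stacked $4$-polytope. For such a graph, the first five balls determine all the others, and the only question is whether the balls of non-adjacent vertices stay apart.

The main theorem of Chen~\cite[Theorem~1.1]{chen}\footnote{Statements of~\cite{chen} are quoted and numbered from the arXiv text. We have not compared it with the journal version, and we know of no earlier correction.} states that a stacked $4$-polytopal graph is $3$-ball packable if and only if
\begin{equation}\label{eq:six}
  \text{no $3$-clique is contained in six $4$-cliques.}\tag{$*$}
\end{equation}
Our aim was to give a simpler proof of this statement. It cannot be proved at full strength, because it is false.

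\begin{theorem}\label{thm:counter}
There is a stacked $4$-polytopal graph on $17$ vertices that satisfies~\eqref{eq:six} and is not $3$-ball packable.
\end{theorem}

We prove the following in its place. A stacked $4$-polytopal graph has a proper $5$-colouring $c$. For non-adjacent vertices $u,v$, walk through the simplices of the stacking from $u$ to $v$, and record at each step the colour of the vertex that is exchanged. This gives a word $w(u,v)$, which we \emph{reduce} by deleting certain pairs of letters. The definitions are in Sections~\ref{sse:words} and~\ref{sse:stacked}.

\begin{theorem}[Main result]\label{thm:main}
A stacked $4$-polytopal graph is $3$-ball packable if and only if, for any two non-adjacent vertices $u,v$, a reduction of $w(u,v)$ has a subword that begins with $c(u)$ and ends with~$c(v)$. The choice of the reduction does not matter.
\end{theorem}

From this we recover the ``only if'' part of Chen's statement in full, and the ``if'' part under either of two extra hypotheses.

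\begin{theorem}\label{thm:cliques}
Let $G$ be a stacked $4$-polytopal graph.
\begin{enumerate}
  \item[(i)] If $G$ is $3$-ball packable, then it satisfies~\eqref{eq:six}.
  \item[(ii)] The converse holds if $G$ has at most $16$ vertices. It also holds if at most three $3$-cliques of $G$ are contained in five $4$-cliques.
\end{enumerate}
\end{theorem}

The graph of Theorem~\ref{thm:counter} shows that both bounds in (ii) are sharp. The criterion of Theorem~\ref{thm:main} is not local, and Theorem~\ref{thm:nonlocal} shows that this is unavoidable.

Several ingredients come from earlier work. Reduced words and the recurrences~\eqref{eq:two} and~\eqref{eq:iji} go back to Graham, Lagarias, Mallows, Wilks and Yan~\cite[Section~5]{graham}; the recurrences are an instance of the numbers game for Coxeter groups~\cite[Section~4.3]{bb}. The idea of using them to measure the distance from one fixed ball is Chen's, and Lemmas~\ref{lem:gain} and~\ref{lem:pair} below refine \cite[Lemmas~4.5 and~4.6]{chen}. Tangency graphs of infinite packings of this kind are described through Coxeter complexes by Chen and Labb\'e~\cite{chenlabbe}. Our simplification is the identity~\eqref{eq:ijk}, which closes the induction in a few lines. Unlike~\cite{chen}, we need neither the induction of~\cite{graham}, nor a minimal counterexample, nor Boyd's theorem~\cite{boyd} that the $3$-dimensional Apollonian cluster is a packing. Boyd's theorem is in fact a by-product.

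Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:join}, which can be read on its own, gives the counterexample. Theorems~\ref{thm:main} and~\ref{thm:cliques} are proved in Section~\ref{sec:stacked}. In Section~\ref{sec:discuss} we locate the gap in~\cite{chen} and rule out a local repair.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Balls}
By stereographic projection, a \emph{ball} of $\mathbb R^3\cup\{\infty\}$ is a closed cap of the unit sphere $\mathbb S^3$, with a centre $\mathbf c$ and a radius $0<\theta<\pi$. Two balls are \emph{tangent} if they have exactly one common point. We use the classical Lorentzian coordinates (compare~\cite{graham,chenlabbe}). Equip $\mathbb R^5$ with the form
\[
  \ip\bx\by=x_0y_0-x_1y_1-\dots-x_4y_4,
\]
and identify the cap with the vector $(\cos\theta,\mathbf c)/\sin\theta$. The balls are then exactly the vectors with $\ip\bx\bx=-1$.

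\begin{lemma}\label{lem:lorentz}
Tangent balls $\bx,\by$ have $\ip\bx\by=1$, and disjoint balls have $\ip\bx\by>1$. Both converses hold if $\ip{\bx+\by}{\bp+\bq}>0$ for some tangent balls $\bp,\bq$.
\end{lemma}
\begin{proof}
If the radii are $\theta,\theta'$ and the centres are at spherical distance $\varphi$, then
\[
  \ip\bx\by-1=\frac{\cos(\theta+\theta')-\cos\varphi}{\sin\theta\sin\theta'},
  \qquad
  x_0+y_0=\frac{\sin(\theta+\theta')}{\sin\theta\sin\theta'}.
\]
Tangency means $\theta+\theta'=\varphi<\pi$, and disjointness means $\theta+\theta'<\varphi$. This gives the first assertion, and the converses provided that $x_0+y_0>0$. Now let $\ip\bx\by\ge1$, and put $\bz=\bx+\by$ and $\bz'=\bp+\bq$. Then $\ip\bz\bz\ge0$, $\ip{\bz'}{\bz'}=0$ and $z'_0>0$. If we had $z_0\le0$, the Cauchy--Schwarz inequality would give $\ip\bz{\bz'}\le z_0z'_0+|z_0|z'_0=0$.
\end{proof}

\subsection{Descartes configurations}\label{sse:descartes}
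A \emph{Descartes configuration} is an ordered $5$-tuple $D=(\bx_1,\dots,\bx_5)$ of pairwise tangent balls. Its Gram matrix has eigenvalues $3$ and $-2$, so $D$ is a basis. Put
\begin{equation}\label{eq:move}
  \bx_i'=\sum_{j\ne i}\bx_j-\bx_i .
\end{equation}
Then $\ip{\bx_i'}{\bx_i'}=-1$, $\ip{\bx_i'}{\bx_i}=5$, and $\ip{\bx_i'}{\bx_j}=1$ for $j\ne i$. So $\bx_i'$ is a ball tangent to each such $\bx_j$, by Lemma~\ref{lem:lorentz} with two of the remaining three balls as $\bp,\bq$.

Moreover, \emph{$\bx_i$ and $\bx_i'$ are the only balls tangent to all $\bx_j$ with $j\neq i$}. Indeed, the four equations $\ip\bx{\bx_j}=1$ define a line. Its direction $\bn=\bx_i'-\bx_i$ has $\ip\bn\bn=-12\neq0$, so the line contains at most two solutions of $\ip\bx\bx=-1$.

\subsection{Reduced words}\label{sse:words}
Words are taken over the alphabet $\{1,\dots,5\}$, and \emph{subwords} consist of consecutive letters, possibly just one. The letter $i$ acts on Descartes configurations by replacing $\bx_i$ with $\bx_i'$. We write $Dw$ for the result of applying the letters of $w$ to $D$ from left to right.

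The word $ii$ acts trivially. A word $iji$ with $i\ne j$ is called a \emph{turn}. By~\eqref{eq:move} it sends $(\bx_i,\bx_j)$ to $(2\mathbf t-\bx_j,\,2\mathbf t-\bx_i)$, where $\mathbf t$ is the sum of the other three balls. Hence $iji$ and $jij$ act in the same way.

\begin{definition}
A \emph{ladder} is a word of the form
\[
  a_0\,(a_1a_0)(a_2a_1)\cdots(a_ra_{r-1})\,a_r,
  \qquad r\ge0,\quad a_t\ne a_{t-1}\ \text{ for } 1\le t\le r.
\]
A word is \emph{reduced} if none of its subwords is a ladder. A \emph{reduction} of a word is obtained by deleting the first and the last letter of a ladder in it, repeatedly, until the word is reduced.
\end{definition}

The ladders with $r\le1$ are $ii$ and $ijij$. Every other ladder has even length at least $6$, and begins and ends with a turn. The reverse of a ladder is a ladder. Replacing the last letter $j$ of a ladder by a turn $iji$ gives a ladder again.

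\emph{A word acts in the same way as its reductions.} Indeed, $a_{t-1}(a_ta_{t-1})$ acts as $(a_ta_{t-1})a_t$, so the first letter of a ladder can be moved through the brackets until it cancels the last.

\subsection{Stacked polytopes}\label{sse:stacked}
A \emph{stacked $4$-polytope} is built from a $4$-simplex by repeatedly gluing a new $4$-simplex onto a facet. We say that the new vertex is \emph{stacked onto} the facet; in the graph $G$, it is joined to the four vertices of that facet. The $4$-simplices of the construction, simply called \emph{simplices}, are the nodes of the \emph{dual tree}, whose edges are the gluings. Three facts follow by induction on the construction: $G$ has a proper colouring $c$ by $1,\dots,5$; every clique lies in a simplex; and the simplices containing a given vertex form a subtree.

Two neighbouring simplices differ by the exchange of two vertices of the same colour, and we label the edge between them by this colour. Edges at the same node have different labels, since no tetrahedron is used for two gluings. Two distinct non-adjacent vertices $u,v$ have disjoint subtrees. We let $w(u,v)$ be the word read along the shortest path from the subtree of $u$ to that of $v$. It begins with $c(u)$, ends with $c(v)$, and has no subword $ii$.

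\section{A graph join that is not ball packable}\label{sec:join}
We use an observation of Kirkpatrick and Rote (see~\cite[Proposition~4.5]{hk}), also found in~\cite[Section~3.2]{chen}: packing the join $K_2\star H$ by balls amounts to packing $H$ by congruent disks.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start from a simplex $\{A,B,p_1,p_2,q_1\}$. For $k=2,3,4,5$ in this order, stack
\begin{equation}\label{eq:bend}
  r_k\text{ onto }\{A,B,p_k,q_{k-1}\},\quad
  q_k\text{ onto }\{A,B,p_k,r_k\},\quad
  p_{k+1}\text{ onto }\{A,B,p_k,q_k\}.
\end{equation}
The first of these twelve tetrahedra is a facet of the initial simplex. Each later one lies in the newest simplex and contains the newest vertex, so it is a facet when it is used. We obtain a stacked $4$-polytope with $17$ vertices. Its graph is $G=K_2\star H$, where $K_2$ is the edge $AB$ and $H$ is the strip of triangles in Figure~\ref{fig:strip}.

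\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.3,vtx/.style={circle,inner sep=1pt}]
  \foreach \k in {1,...,6} \node[vtx] (p\k) at ({60*\k}:1) {$p_{\k}$};
  \foreach \k in {1,...,5} \node[vtx] (q\k) at ({60*\k+30}:1.732) {$q_{\k}$};
  \foreach \k in {2,...,5} \node[vtx] (r\k) at ({60*\k}:2) {$r_{\k}$};
  \foreach \k/\n in {1/2,2/3,3/4,4/5,5/6} \draw (p\k)--(p\n)--(q\k)--(p\k);
  \foreach \n/\k in {1/2,2/3,3/4,4/5} \draw (q\n)--(r\k)--(q\k) (r\k)--(p\k);
  \draw[dashed,thick] (p1)--(p6);
\end{tikzpicture}
\caption{The graph $H$ (solid edges) and the forced extra tangency (dashed).}\label{fig:strip}
\end{figure}

In $H$, the vertices $p_2,\dots,p_5$ have degree $5$ and all others have degree at most $4$. Every $3$-clique of $G$ contains a vertex of $H$. That vertex has at most $7$ neighbours in $G$, two of them in the clique. So the clique has at most five common neighbours, and~\eqref{eq:six} holds.

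Suppose that $G$ has a ball packing. After a M\"obius transformation sending the tangency point of $A$ and $B$ to infinity, these two balls are half-spaces at distance $1$. All other balls then have diameter $1$ and are centred on the middle plane, which we identify with $\mathbb C$. Denote the centres by the names of the vertices. Every triangle of $H$ is equilateral with side $1$. If $xyz$ and $yzx'$ are two triangles of $H$, then $x'\ne x$ forces $x'=y+z-x$.

Let $\zeta=e^{\pi\mathrm i/3}$, so that $\zeta^2=\zeta-1$. Up to an isometry, $p_1=\zeta$, $p_2=\zeta^2$ and $q_1=\zeta+\zeta^2$. By induction on $k$,
\begin{align*}
  r_k&=p_k+q_{k-1}-p_{k-1}=2\zeta^k,\\
  q_k&=p_k+r_k-q_{k-1}=\zeta^k+\zeta^{k+1},\\
  p_{k+1}&=p_k+q_k-r_k=\zeta^{k+1}.
\end{align*}
Thus $|p_6-p_1|=|1-\zeta|=1$. The balls of $p_1$ and $p_6$ are tangent, although these vertices are not adjacent. This is a contradiction.
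\end{proof}

Exactly four $3$-cliques of this graph lie in five $4$-cliques, namely $\{A,B,p_k\}$ for $2\le k\le5$.

\begin{remark}
Allowing extra tangencies does not save the statement. If we also perform~\eqref{eq:bend} for $k=6$, we get a graph on $20$ vertices that still satisfies~\eqref{eq:six}, and the balls of $p_1$ and $p_7$ are forced to coincide.
\end{remark}

\section{Ball-packability of stacked $4$-polytopal graphs}\label{sec:stacked}

\subsection{Gain of a word}
Fix a Descartes configuration $D$ and a letter $a$, and let $\bu$ be the $a$-th ball of $D$. The \emph{weights after $w$} are the products $y_1,\dots,y_5$ of $\bu$ with the five balls of $Dw$. A letter affects only one weight. The \emph{gain} $g(w)$ of a non-empty word is the increase of weight caused by its last letter. By~\eqref{eq:move},
\[
  g(wi)=y_1+\dots+y_5-3y_i .
\]
For $\{i,j,k,l,m\}=\{1,\dots,5\}$ we therefore have
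\begin{align}
  g(wij)&=g(wi)+g(wj),\qquad g(wii)=-g(wi),\label{eq:two}\\
  g(wiji)&=g(wij)+g(wii)=g(wj),\label{eq:iji}\\
  g(wijk)&=2g(wi)+g(wj)+g(wk)=g(wi)+3(y_l+y_m).\label{eq:ijk}
\end{align}
Note that $y_l$ and $y_m$ are also weights after $wi$. Initially the $a$-th weight is $-1$ and the others are $1$. So $g(a)=6$, and $g(j)=0$ and $g(aj)=6$ for $j\ne a$. All weights after the one-letter word $a$ are at least~$1$.

\begin{lemma}\label{lem:gain}
Let $w=s_1\cdots s_n$ begin with $a$ and have no subword $ii$.
\begin{enumerate}
  \item[(i)] If $w$ is reduced, then $g(w)\ge0$.
  \item[(ii)] If $s_1\cdots s_{n-2}$ is reduced and $w$ does not end with a turn, then $g(w)\ge6$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. For $n\le2$ the gain is $6$.

Let $w=w'ijk$, with $i,j,k$ distinct and $w'i$ reduced. By (i) for the prefixes of $w'i$, we have $g(w'i)\ge0$, and all weights after $w'i$ are at least $1$. So $g(w)\ge6$ by~\eqref{eq:ijk}.

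It remains to treat a reduced word $w=w'iji$. Here $g(w)=g(w'j)$ by~\eqref{eq:iji}, which is $0$ if $w'$ is empty. Otherwise $w'j$ begins with $a$. It is also reduced: a ladder in it would have to end at the last letter, and replacing this $j$ by $iji$ would give a ladder in $w$. So $g(w'j)\ge0$ by induction.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $w$ be reduced, let $\bu$ be the $a$-th ball of $D$, and let $\bv$ be the $b$-th ball of $Dw$. If $w$ has a subword that begins with $a$ and ends with $b$, then $\bu$ and $\bv$ are disjoint. Otherwise they are equal or tangent.
\end{lemma}
\begin{proof}
Write $w=w'w''$, where $w'$ is the longest prefix without the letter $a$. Then $\bu$ is the $a$-th ball of $Dw'$. If there is no subword as stated, then $w''$ does not contain $b$. So $\bv$ also belongs to $Dw'$, and is equal or tangent to $\bu$.

Otherwise $w''$ begins with $a$ and contains $b$. Apply Lemma~\ref{lem:gain} to $Dw'$ and the prefixes of $w''$. No weight ever decreases. The first occurrence of $b$ does not end a turn, so it gains at least $6$. Hence $\ip\bu\bv\ge-1+6=5$. All final weights are at least $1$, so two other balls $\bp,\bq$ of $Dw$ satisfy $\ip{\bu+\bv}{\bp+\bq}\ge4$. By Lemma~\ref{lem:lorentz}, $\bu$ and $\bv$ are disjoint.
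\end{proof}

Since every word has a reduction, we have in particular reproved Boyd's theorem:
\begin{equation}\label{eq:boyd}
  \text{for every word $w$, a ball of $D$ and a ball of $Dw$ are equal, tangent or disjoint.}
\end{equation}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign any Descartes configuration, ordered by colour, to the initial simplex. At each stacking, assign to the new vertex the ball given by~\eqref{eq:move}. Call the result a \emph{development} of the graph. Every simplex carries a Descartes configuration, so adjacent vertices receive tangent balls. Crossing an edge of the dual tree with label $i$, in either direction, applies the letter $i$. By Section~\ref{sse:descartes}, every ball packing of the graph is a development.

Let $u,v$ be non-adjacent, and let $\bar w$ be any reduction of $w(u,v)$. In any development, let $D$ be the configuration at the start of the path that defines $w(u,v)$. Then $u$ receives the $c(u)$-th ball of $D$, and $v$ receives the $c(v)$-th ball of $D\bar w$. By Lemma~\ref{lem:pair}, these balls are disjoint if $\bar w$ has the required subword, and equal or tangent if it does not. So if the condition holds for all pairs, every development is a ball packing of the graph. If it fails for one pair, no development is.
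\end{proof}

\subsection{Cliques sharing a $3$-clique}
Theorem~\ref{thm:cliques} needs one more lemma. Two subwords are called \emph{disjoint} if they occupy disjoint sets of positions.

\begin{lemma}\label{lem:two}
If $w(u,v)$ contains neither a subword $ijij$ nor two disjoint ladders, then the balls $\bu,\bv$ of $u,v$ are disjoint in every development.
\end{lemma}
\begin{proof}
Let $w(u,v)=s_1\cdots s_N$, and let $D$ be the configuration at the start of the path. If the word is reduced, Lemma~\ref{lem:pair} applies. Otherwise, let $n+1$ be the first position at which a ladder ends. Then $s_1\cdots s_n$ and $s_{n+2}\cdots s_N$ are reduced, and $s_{n-1}s_ns_{n+1}$ is a turn. As $ijij$ does not occur, no turn begins or ends at position $n$.

Let the $n$-th letter replace the ball $\bx$ by $\bx'$, and put $\bn=\bx'-\bx$. Apply Lemma~\ref{lem:gain}(ii) to $s_1\cdots s_n$ starting from $\bu$, and to $s_Ns_{N-1}\cdots s_n$ starting from $\bv$. This gives
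\[
  \ip\bu\bn\ge6,\qquad \ip\bv\bn\le-6 .
\]
The reflection $\rho(\bz)=\bz+\frac16\ip\bz\bn\bn$ sends $\bx'$ to $\bx$ and fixes the other four balls of $Ds_1\cdots s_n$. Since~\eqref{eq:move} is linear, $\rho(\bv)$ is a ball of $Ds_1\cdots s_{n-1}s_{n+1}\cdots s_N$. Thus $\ip\bu{\rho(\bv)}\ge-1$ by~\eqref{eq:boyd}, and
\[
  \ip\bu\bv=\ip\bu{\rho(\bv)}-\tfrac16\ip\bu\bn\ip\bv\bn\ge5 .
\]
So $\bu$ and $\bv$ are neither equal nor tangent. By~\eqref{eq:boyd} they are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
The simplices containing a given $3$-clique form a subtree whose labels are the two colours missing from the clique. It is therefore a path with alternating labels. If it has $t$ nodes, the clique lies in exactly $t+1$ $4$-cliques. Conversely, the simplices of a path with only two labels share a $3$-clique. Hence~\eqref{eq:six} holds if and only if no path of the dual tree reads $ijij$.

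(i) Suppose that a path reads $ijij$. Let $u$ be the vertex that leaves at its first step, and $v$ the vertex that enters at its last step. Then $u,v$ are non-adjacent, $c(u)=i$, $c(v)=j$, and $w(u,v)=ijij$ reduces to $ji$. By Theorem~\ref{thm:main}, $G$ is not $3$-ball packable.

(ii) Suppose that $G$ satisfies~\eqref{eq:six} and is not $3$-ball packable. By Lemma~\ref{lem:two}, some $w(u,v)$ contains two disjoint ladders, each of length at least $6$. So there are at least $12$ stackings, and at least $17$ vertices. The two ladders also contain four turns. Each turn gives a $3$-clique lying in four consecutive simplices, hence in five $4$-cliques. These four $3$-cliques are distinct, because by~\eqref{eq:six} no $3$-clique lies in five simplices.
\end{proof}

\section{Discussions}\label{sec:discuss}

\subsection{The gap in the original argument}
The proof of~\cite[Theorem~1.1]{chen} simplifies the construction word to a reduced word and then applies~\cite[Lemma~4.6]{chen}. That lemma requires the first move to replace the ball under consideration, and simplification need not preserve this property. In our counterexample, give $p_1,p_2,q_1$ the colours $1,2,3$. Then $c(p_6)=2$, and
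\[
  w(p_1,p_6)=131232\,131232\ \longrightarrow\ 3123\,3123\ \longrightarrow\ 312123\ \longrightarrow\ 3213 .
\]
The reduced word creates the ball of $p_6$ before it replaces the ball of $p_1$.

The same example contradicts~\cite[Corollary~4.8]{chen}, according to which an Apollonian $3$-ball packing without Soddy's hexlet $K_3\star C_6$ has a $4$-tree as its tangency graph. The $17$ balls of Section~\ref{sec:join} form an Apollonian packing. Each ball other than $A,B$ touches at most seven others, so there is no hexlet. But $p_1,\dots,p_6$ induce a $6$-cycle, so the tangency graph is not chordal.

\subsection{Forbidden induced subgraphs}
One might hope to repair~\eqref{eq:six} by forbidding a few more graphs. The next theorem shows that no finite list is enough. In particular, the case $d=3$ of~\cite[Conjecture~4.11]{chen}, which predicts a characterisation by bounds on the numbers of cliques sharing a smaller clique, is false.

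\begin{theorem}\label{thm:nonlocal}
For every $n$ there is a stacked $4$-polytopal graph $G$ that is not $3$-ball packable, while each of its induced subgraphs on at most $n$ vertices is an induced subgraph of a $3$-ball packable stacked $4$-polytopal graph.
\end{theorem}
\begin{proof}
Let $L=n+3$. Start from $\{A,B,p_1,p_2,q_1\}$ and let $k$ run from $2$ to $2L+3$. For $k\in\{2,L+2,L+3,L+4\}$ perform~\eqref{eq:bend}, which we call a \emph{bend}. For every other $k$, stack
\begin{equation}\label{eq:straight}
  q_k\text{ onto }\{A,B,p_k,q_{k-1}\},\qquad p_{k+1}\text{ onto }\{A,B,p_k,q_k\}.
\end{equation}
Let $G$ be the resulting graph. In a ball packing of $G$, the centres are forced as in Section~\ref{sec:join}. The polygonal line $p_1p_2\cdots p_{2L+4}$ goes straight at the steps~\eqref{eq:straight}, and its direction is multiplied by $\zeta$ at each bend. Hence
\[
  |p_{2L+4}-p_1|=|1+L\zeta+\zeta^2+\zeta^3+L\zeta^4|=1 .
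\]
These two vertices are not adjacent, so $G$ is not $3$-ball packable.

Let $X$ be a set of at most $n$ vertices. Choose $t$ with $3\le t\le L$ and $p_t,q_t\notin X$. Define $G'$ by replacing step~\eqref{eq:straight} for $k=t$ with the three stackings
\[
  z\text{ onto }\{A,B,p_t,q_{t-1}\},\quad
  q_t\text{ onto }\{A,B,p_t,z\},\quad
  p_{t+1}\text{ onto }\{A,B,z,q_t\},
\]
where $z$ is a new vertex. Only edges at $p_t$, $q_t$ or $z$ change, so $X$ induces the same subgraph in $G$ and in $G'$.

The dual tree of $G'$ is a path; let $w$ be its word. A turn occurs exactly when a vertex leaves the current simplex two steps after entering it, and only the vertices $r_k$ do so. So the turns of $w$ are the four bends. They do not overlap, so $w$ has no subword $ijij$. Two disjoint ladders in $w$ would use all four turns, and the first ladder would begin with the first bend and end with the second. But that subword has odd length $3+2(L-1)+1+3=2L+5$, so it is not a ladder. Every $w(u,v)$ is a subword of $w$ or of its reverse. By Lemma~\ref{lem:two}, $G'$ is $3$-ball packable.
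\end{proof}

\begin{thebibliography}{9}
\bibitem{bb} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem{boyd} D.~W. Boyd, \emph{The osculatory packing of a three dimensional sphere}, Canad. J. Math. \textbf{25} (1973), 303--322.
\bibitem{chen} H.~Chen, \emph{Apollonian ball packings and stacked polytopes}, arXiv:1306.2515. Journal version: Discrete Comput. Geom. \textbf{55} (2016), 801--826.
\bibitem{chenlabbe} H.~Chen and J.-P. Labb\'e, \emph{Lorentzian Coxeter systems and Boyd--Maxwell ball packings}, Geom. Dedicata \textbf{174} (2015), 43--73.
\bibitem{graham} R.~L. Graham, J.~C. Lagarias, C.~L. Mallows, A.~R. Wilks and C.~H. Yan, \emph{Apollonian circle packings: geometry and group theory III. Higher dimensions}, Discrete Comput. Geom. \textbf{35} (2006), 37--72.
\bibitem{hk} P.~Hlin\v{e}n\'y and J.~Kratochv\'il, \emph{Representing graphs by disks and balls (a survey of recognition-complexity results)}, Discrete Math. \textbf{229} (2001), 101--124.
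\end{thebibliography}

\end{document}
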